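\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\mfts}{\textsc{Minimum Feasible Tileset}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\title{A counting proof of the 4/3-approximation\\ for Minimum Feasible Tileset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \mfts{} problem we are given subsets (scenarios) of a set of symbols, and we look for as few pairs of symbols (tiles) as possible from which every scenario can be assembled, using each tile for at most one symbol. Disser, Kratsch, and Sorge showed that a maximum matching followed by a greedy packing of triples yields a 4/3-approximation. We give a short, self-contained proof of their theorem, in which the charging scheme of the original analysis is replaced by the sum of three inequalities. In addition, we show that a similar count gives a 5/4-approximation for a slightly extended algorithm.
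\end{abstract}

\section{Introduction}\label{section:introduction}

Suppose that we have to equip devices with two functions each, only one of which can be active at any moment. We know in advance which combinations of functions may be demanded, and we want to meet each demand with a common stock of as few devices as possible. Disser, Kratsch, and Sorge~\cite{DKS19} modeled this task as follows, with symbols standing for functions and tiles for devices.

\begin{quote}
\mfts\\
\textbf{Input:} A finite set $F$ of symbols and a family $\cS\subseteq 2^F\setminus\{F\}$ of scenarios.\\
\textbf{Problem:} Compute a feasible tileset with the fewest tiles.
\end{quote}
Here, a \emph{tileset} is a multiset of two-element subsets of~$F$, its \emph{tiles}. It is \emph{feasible} if, for each scenario $S\in\cS$, we can select one symbol from every tile so that all symbols of~$S$ are among those selected. As in~\cite{DKS19}, we assume throughout that $F$ is nonempty and that every symbol belongs to some scenario.

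\begin{example}\label{ex:intro}
Let $F=\{1,\dots,5\}$, and let the scenarios be $\{1,3,4\}$, $\{1,3,5\}$, $\{1,4,5\}$, and $\{2,4,5\}$. The tiles $\{1,2\}$, $\{3,4\}$, $\{4,5\}$ form a feasible tileset: the first supplies either of $1,2$, and the other two together supply any two of $3,4,5$. Since the scenarios have three symbols, this tileset is optimal.
\end{example}

The main theorem of~\cite{DKS19} states that a natural algorithm approximates \mfts{} within a factor of~4/3. Its proof first transforms an optimal tileset into a forest and places a budget on each symbol. It then spends this budget along the paths, cycles, and self-loops of an auxiliary graph, and afterwards on the overlaps between the triples chosen by the algorithm and the components of the optimum. Our aim is to show that the pattern of overlaps between the two solutions need not be examined. It suffices to count the small components of the optimum.

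\paragraph{Results and Outline.}
We first relate tilesets to packings of sets that lie in no scenario. This takes one short lemma and requires no modification of the optimal tileset (Section~\ref{section:structure}). As our main result, we then prove the 4/3 bound for the unchanged algorithm of~\cite{DKS19}, with scenarios of any size and with arbitrary tie-breaking (Section~\ref{section:approximation}). These two sections make up the entire proof. The only outside result they use is that maximum matchings can be computed in polynomial time~\cite{Edmonds65}. Finally, as an application of the method, we lower the approximation ratio to~5/4 (Section~\ref{section:improvement}).

\paragraph{Related Work.}
The closest work is~\cite{DKS19}, where the problem is also shown to be $\mathsf{APX}$-hard. Algorithm~\ref{alg:A} is taken from there, as are the view of tiles as edges and the correspondence between tilesets and partitions of the symbols. Our Lemma~\ref{lem:packing} is a version of this correspondence with a direct proof. We are not aware of any other proof of the 4/3 bound, or of a better ratio for the problem.

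The counting steps are standard in the study of \textsc{Set Packing}. The usual analysis of the greedy algorithm rests on the fact that a maximal packing meets every candidate set, and counting the sets that meet a packing exactly once is the basic step in analyzing local search; see Hurkens and Schrijver~\cite{HS89}. Greedy packing of triples was combined with maximum matching by Hassin and Lahav~\cite{HL94} to maximize the number of unused colors in a graph coloring.

A problem with a similar objective is \textsc{Minimum Common Integer Partition} for two multisets. Chen et al.~\cite{CLLJ08} obtained a 5/4-approximation for it by packing sets of sizes three and four and by classifying the components of an optimum by size, as we do here. Tong and Lin~\cite{TL14} improved the ratio to~6/5. In that problem, components of size two can be split off without loss. This fails for tilesets (see Example~\ref{ex:tight}), so our count has to include them.

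\paragraph{Preliminaries.}
We write $n:=|F|$ and call sets of sizes two, three, and four \emph{pairs}, \emph{triples}, and \emph{quadruples}. Adapting a term from~\cite{DKS19}, we call a subset of~$F$ \emph{admissible} if no scenario contains it. By our assumptions, $F$ is admissible and every admissible set has at least two symbols. Supersets of admissible sets are admissible. A \emph{packing} is a family~$\cP$ of pairwise disjoint admissible sets, and $\bigcup\cP$ denotes the union of its members. A \emph{matching} is a packing that consists of pairs, that is, a matching in the graph of admissible pairs.

\section{Tilesets and packings}\label{section:structure}

For a tileset~$\cT$, let $G(\cT)$ be the multigraph with vertex set~$F$ and the tiles as edges. We identify a connected component with its set of vertices.

Every packing~$\cP$ gives rise to a tileset as follows. For each $P\in\cP$, take $|P|-1$ tiles that form a path on~$P$. Then choose a symbol $r\in\bigcup\cP$, or any $r\in F$ if $\cP$ is empty, and add the tile $\{f,r\}$ for each symbol $f\neq r$ outside $\bigcup\cP$. We call the result a \emph{completion} of~$\cP$. The next lemma says that every member of a packing saves one tile, and that tiles cannot be saved in any other way.

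\begin{lemma}\label{lem:packing}
\leavevmode
\begin{enumerate}
\item[(i)] Every completion of a packing~$\cP$ is feasible and has at most $n-|\cP|$ tiles.
\item[(ii)] For every feasible tileset~$\cT$ there is a packing~$\cC$ with $|\cT|\geq n-|\cC|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The graph of the completion is a forest in which the members of~$\cP$ lie in distinct components, so it has at most $n-|\cP|$ edges. Each component contains a member of~$\cP$ or equals~$F$, and is therefore admissible. Given a scenario~$S$, we can thus root each tree at a symbol outside~$S$. Selecting from each tile the endpoint farther from the root yields all symbols except the roots, and in particular all of~$S$.

(ii) Let $\cC$ consist of those components of~$G(\cT)$ that are trees. A component~$C$ has $|C|-1$ edges if it is a tree and at least $|C|$ edges otherwise, so $|\cT|\geq n-|\cC|$. The symbols of a set $C\in\cC$ occur on only $|C|-1$ tiles and hence cannot all be selected at once. Since $\cT$ is feasible, no scenario contains~$C$. Thus $\cC$ is a packing.
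\end{proof}

\section{A 4/3-approximation by counting}\label{section:approximation}

In view of Lemma~\ref{lem:packing}, we want a packing with many members. The algorithm of Disser, Kratsch, and Sorge starts with a maximum matching and extends it greedily by triples. Algorithm~\ref{alg:A} restates it in our notation. The tiles on the pairs, the tiles on the triples, and the star at~$r$ in the completion are their sets $\cT_2$, $\cT_3$, and~$\cT_1$, respectively. The running time is polynomial, as only $O(n^3)$ sets have to be tested against the scenarios.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Symbols $F$ and scenarios $\cS$.}
\KwOut{A feasible tileset.}
$\cP\leftarrow$ a maximum matching.\;
\While{some admissible triple is disjoint from $\bigcup\cP$}{add one such triple to $\cP$.\;}
\Return{a completion of $\cP$.}\;
\SetAlgoRefName{$A$}
\caption{Matching and greedy triples~\cite{DKS19}}
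\label{alg:A}
\end{algorithm}

\begin{theorem}[Disser, Kratsch, and Sorge~\cite{DKS19}]\label{thm:main}
The tileset returned by Algorithm~\ref{alg:A} is feasible and has at most $4/3$ times as many tiles as an optimal tileset.
\end{theorem}

\begin{proof}
Let the final packing~$\cP$ consist of $m$ pairs and $t$ triples. By Lemma~\ref{lem:packing}(i), the output~$\cT$ is feasible and $|\cT|\leq n-|\cP|$. Let $\cT^\star$ be an optimal tileset. By Lemma~\ref{lem:packing}(ii), there is a packing~$\cC$ with $|\cT^\star|\geq n-|\cC|$. Let $c_i$ be the number of its members of size~$i$.

The members of~$\cC$ are disjoint, and all but its pairs and triples have at least four symbols. Hence $2c_2+3c_3+4(|\cC|-c_2-c_3)\leq n$, that is,
\begin{equation}\label{eq:size}
4|\cC|\ \leq\ n+2c_2+c_3.
\end{equation}
The pairs in~$\cC$ form a matching, and those in~$\cP$ form a maximum matching, so
\begin{equation}\label{eq:matching}
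c_2\ \leq\ m.
\end{equation}
Every admissible pair or triple meets $\bigcup\cP$, since otherwise it would enlarge the matching or the loop would not have stopped. As the members of~$\cC$ are disjoint and $\bigcup\cP$ has $2m+3t$ symbols,
\begin{equation}\label{eq:hitting}
c_2+c_3\ \leq\ 2m+3t.
\end{equation}
Adding the three inequalities gives $4|\cC|\leq n+3m+3t=n+3|\cP|$. Therefore
\[
3|\cT|\ \leq\ 3(n-|\cP|)\ \leq\ 4(n-|\cC|)\ \leq\ 4|\cT^\star|.\qedhere
\]
\end{proof}

The bound is attained. The following instance realizes the first of the three tight situations described in~\cite{DKS19}.

\begin{example}\label{ex:tight}
In Example~\ref{ex:intro}, the only admissible pairs are $\{1,2\}$ and $\{2,3\}$, so Algorithm~\ref{alg:A} may start with the matching $\{\{2,3\}\}$. The remaining symbols $1,4,5$ form a scenario, and no triple is added. The output has four tiles, whereas the optimum has three.
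\end{example}

\section{A 5/4-approximation by local exchanges}\label{section:improvement}

In this section, we show that the count extends to a better algorithm. Example~\ref{ex:tight} suggests allowing one member of the packing to be exchanged for two. We do so without changing the number of pairs, and then pack quadruples greedily. The details are given in Algorithm~\ref{alg:B}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{Symbols $F$ and scenarios $\cS$.}
\KwOut{A feasible tileset.}
$\cQ\leftarrow$ a maximum matching.\;
\While{one of the steps (a) and (b) is possible, perform it and}{
(a) add to $\cQ$ an admissible triple disjoint from $\bigcup\cQ$, or\;
(b) replace some $Q\in\cQ$ by two disjoint admissible sets, of sizes $|Q|$ and $3$, that avoid all other members of $\cQ$.\;}
$\cP\leftarrow\cQ$.\;
\While{some admissible quadruple is disjoint from $\bigcup\cP$}{add one such quadruple to $\cP$.\;}
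\Return{a completion of $\cP$.}\;
\SetAlgoRefName{$B$}
\caption{Matching, exchanges, and greedy quadruples}
\label{alg:B}
\end{algorithm}

Each of the steps (a) and~(b) preserves the number of pairs and raises the number of triples by one. Thus the pairs in~$\cQ$ always form a maximum matching, and the first loop runs at most $n/3$ times. As all sets considered have at most four symbols, the running time is polynomial.

\begin{theorem}\label{thm:improved}
The tileset returned by Algorithm~\ref{alg:B} is feasible and has at most $5/4$ times as many tiles as an optimal tileset.
\end{theorem}

\begin{proof}
Consider the final packings $\cQ\subseteq\cP$, and let $\cP$ consist of $m$ pairs, $t$ triples, and $q$ quadruples. Define $\cT$, $\cT^\star$, $\cC$, and $c_i$ as in the proof of Theorem~\ref{thm:main}. Again $\cT$ is feasible by Lemma~\ref{lem:packing}(i), and counting the symbols in~$\cC$ gives
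\begin{equation}\label{eq:size5}
5|\cC|\ \leq\ n+3c_2+2c_3+c_4.
\end{equation}
Every pair or triple in~$\cC$ meets $\bigcup\cQ$, and every quadruple in~$\cC$ meets $\bigcup\cP$. Let $\cL$ be the family of pairs and triples in~$\cC$ that have exactly one symbol in $\bigcup\cQ$. The other pairs and triples in~$\cC$ have at least two symbols there, so counting the symbols of $\bigcup\cP$ gives
\begin{equation}\label{eq:hitting5}
2c_2+2c_3-|\cL|+c_4\ \leq\ 2m+3t+4q.
\end{equation}

To bound $|\cL|$, assign each set in~$\cL$ to the unique member of~$\cQ$ that it meets. Suppose that two sets $L,L'$ are assigned to the same~$Q$. They are disjoint and avoid all other members of~$\cQ$. If $Q$ were a triple, then neither $L$ nor $L'$ could be a pair, as it would enlarge the matching, and so step~(b) would apply. Hence $Q$ is a pair. If $L$ and $L'$ were both pairs, exchanging $Q$ for them would enlarge the matching, and if exactly one were a pair, step~(b) would apply. So both are triples. Together they cover~$Q$, and no third set is assigned to it.

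Let $b$ be the number of members of~$\cQ$ to which two sets are assigned. Then $|\cL|\leq m+t+b$. These $b$ pairs are covered by triples of~$\cC$, so they form a matching together with the $c_2$ pairs of~$\cC$. Hence $c_2+b\leq m$, and we obtain
\begin{equation}\label{eq:matching5}
c_2+|\cL|\ \leq\ 2m+t.
\end{equation}
Adding \eqref{eq:size5}, \eqref{eq:hitting5}, and \eqref{eq:matching5} gives $5|\cC|\leq n+4(m+t+q)=n+4|\cP|$. Therefore
\[
4|\cT|\ \leq\ 4(n-|\cP|)\ \leq\ 5(n-|\cC|)\ \leq\ 5|\cT^\star|.\qedhere
\]
\end{proof}

This analysis is asymptotically tight. If $n=5k$ and the scenarios are all quadruples, then Algorithm~\ref{alg:B} returns $5k-1$ tiles, while a partition of~$F$ into sets of size five yields a feasible tileset with $4k$ tiles.

\section{Conclusion}\label{section:conclusion}

We derived the 4/3-approximation for \mfts{} from three counts: of all symbols, of the pairs in a maximum matching, and of the symbols covered by the algorithm's packing. A refinement of these counts gave the ratio~5/4. The last example shows that going below~5/4 requires packing sets with at least five symbols. It would be interesting to know how far the ratio can be reduced in this way, given that $\mathsf{APX}$-hardness~\cite{DKS19} excludes an approximation scheme unless $\mathsf{P}=\mathsf{NP}$.

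\end{document}
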